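\documentclass[aip,apl,amsmath,amssymb,reprint]{revtex4-1}

\begin{document}

\title{Near-deterministic photon blockade and its threshold in an optomechanical system with parametric amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a standard optomechanical system (OMS) with optical parametric amplification (OPA) can emit exactly $n$ photons on demand. The deciding parameter is $\mathcal{M}=(g/\kappa)^{2}Q_{m}/(2n_{\mathrm{th}}+1)$, where $g$ is the single-photon coupling, $\kappa$ the cavity decay rate, $Q_{m}$ the mechanical quality factor, and $n_{\mathrm{th}}$ the thermal phonon number. We construct pulsed drives for which, in the resolved-sideband regime, the $n$-photon probability tends to one as $\mathcal{M}$ grows. The ratio $g/\kappa$ may be arbitrarily small, the oscillator needs no cooling, and the OPA allows even the single-photon cooperativity to lie below one. Conversely, we prove that no choice of the drives raises this probability above $1/2+O(\sqrt{\mathcal{M}})$. Both results follow from the full master equation, without a Kerr approximation, and refer to the output light after subtraction of the known coherent pump.
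\end{abstract}

\keywords{single- and multi-photon blockade, optomechanics, parametric amplification}
\maketitle

Cavity optomechanics~\cite{Aspelmeyer} couples light to mechanical motion through radiation pressure. Since this coupling is nonlinear, the motion can mediate an interaction between photons and give rise to photon blockade (PB)~\cite{Rabl,Nunnenkamp}. In single-photon blockade (1PB) the cavity admits one photon and refuses a second, while in $n$PB it admits no more than $n$~\cite{Miranowicz,Hamsen}. To serve as a light source, a blockade should be both pure and bright. The unwanted photon numbers must be absent, and the wanted one must appear with a probability near unity.

Conventional PB uses an anharmonic spectrum~\cite{Imamoglu} and, in an OMS, requires $g^{2}/\omega_{m}>\kappa$, with $\omega_{m}$ the mechanical frequency. Unconventional PB uses interference~\cite{Liew} and tolerates a weak nonlinearity, but then yields dim and essentially Gaussian light~\cite{Lemonde14}. Wang \emph{et al.}~\cite{Wang} combined the two mechanisms by placing an OPA in an OMS. They obtained strong 1PB and 2PB under weak driving, with a single-photon occupancy of about $10^{-2}$ at $g=5\kappa$. Shaped drives speed up the blockade but still need $g>\kappa$~\cite{Ling}. For $g<\kappa$, the nonlinearity can be enhanced near an instability produced with an extra cavity mode~\cite{Lu13,Xu}, or by parametric driving together with a matched squeezed reservoir~\cite{Lu15,Yin}. Closest to our scheme is that of Lemonde \emph{et al.}~\cite{Lemonde16}, who amplified the motion in a two-cavity OMS and predicted PB and Wigner negativity. Such amplification multiplies $g$ by some factor and the mechanical decoherence rate by its square, so it calls for a large single-photon cooperativity. Outside optomechanics, bright PB has been predicted for engineered interactions~\cite{Lu26}, and Fock states can be generated with an arbitrarily weak Kerr term~\cite{Lingenfelter,Yuan}. The latter works assume an instantaneous nonlinearity, which has no mechanical noise. To our knowledge, it has remained open which OMSs can be made into deterministic sources.

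Here we answer this question, up to constants, for the resolved-sideband regime of the system of Ref.~\cite{Wang}, allowing its two drives to depend on time. We first build a Kerr gate that is independent of the mechanical state and calculate its error in closed form. A sequence of these gates produces 1PB, 2PB, and general $n$PB with an occupancy approaching one, with no additional mode or engineered reservoir. We then derive an upper bound valid for all drives. The same combination of device parameters controls both results.

We consider a cavity mode $a$ with a degenerate OPA, coupled to a mechanical mode $b$. With $\hbar=1$ and $\hat{n}=a^{\dagger}a$, the rotating-frame Hamiltonian and the master equation are
\begin{eqnarray}
H&=&\Delta_{c}\hat{n}+\omega_{m}b^{\dagger}b-g\hat{n}(b^{\dagger}+b)\nonumber\\
&&+\left[E(t)a^{\dagger}+G(t)a^{\dagger2}+\mathrm{H.c.}\right],\label{eq:H}\\
\dot{\rho}&=&-i[H,\rho]+\kappa\mathcal{L}[a]\rho+\gamma_{m}(n_{\mathrm{th}}+1)\mathcal{L}[b]\rho\nonumber\\
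&&+\gamma_{m}n_{\mathrm{th}}\mathcal{L}[b^{\dagger}]\rho,\label{eq:ME}
\end{eqnarray}
where $\mathcal{L}[o]\rho=o\rho o^{\dagger}-\{o^{\dagger}o,\rho\}/2$. The complex amplitudes $E$ and $G$ are the only controls. Initially the cavity is empty and the oscillator is thermal. We write $b=(q+ip)/\sqrt{2}$ and $\Gamma=\gamma_{m}(2n_{\mathrm{th}}+1)$, and assume $0<\Gamma\leqslant\omega_{m}$.

To remove the classical fields, we substitute $a\rightarrow e^{-i\vartheta}(\alpha+a)$ and $b\rightarrow\beta+b$. Here $\alpha(t)$ and $\vartheta(t)$ are arbitrary, $\dot{\beta}=-(i\omega_{m}+\gamma_{m}/2)\beta+ig|\alpha|^{2}$, and $\alpha(0)=\beta(0)=0$. The dissipators keep their form, and the Hamiltonian becomes exactly
\begin{eqnarray}
H&=&\Delta\hat{n}+\omega_{m}b^{\dagger}b-\sqrt{2}g\,(\hat{n}+\alpha^{*}a+\alpha a^{\dagger})\,q\nonumber\\
&&+\left(E^{\prime}a^{\dagger}+G^{\prime}a^{\dagger2}+\mathrm{H.c.}\right),\label{eq:Hd}
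\end{eqnarray}
with $\Delta=\Delta_{c}-2g\,\mathrm{Re}\,\beta-\dot{\vartheta}$, $G^{\prime}=Ge^{2i\vartheta}$, and $E^{\prime}=Ee^{i\vartheta}-i\dot{\alpha}+(\Delta-i\kappa/2)\alpha+2G^{\prime}\alpha^{*}$. These relations can be solved for $\vartheta$, $G$, and $E$, so $\alpha$, $\Delta$, $E^{\prime}$, and $G^{\prime}$ may be chosen freely.

Let $P_{n}$ be the probability that exactly $n$ photons leave the cavity between the start and a final time $T$. Photons are counted with the new operator $\sqrt{\kappa}\,a$, which means that the known coherent field is cancelled by interference. Ordinary counting is the case $\alpha=0$. Let $P_{n}^{\mathrm{opt}}$ be the supremum of $P_{n}$ over the drives, $\alpha$, and $T$, and define
\begin{equation}
\mathcal{M}=\frac{g^{2}\omega_{m}}{\kappa^{2}\Gamma},\quad
\epsilon=\max\left\{\mathcal{M}^{-1/3},\left(\frac{\kappa}{\omega_{m}\mathcal{M}}\right)^{1/4}\right\}.
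\label{eq:M}
\end{equation}
Our main result is that, for all integers $n,k\geqslant1$,
\begin{eqnarray}
P_{n}^{\mathrm{opt}}&\geqslant&1-c_{n,k}\,\epsilon^{k/(k+1)},\label{eq:lower}\\
\sqrt{P_{n}^{\mathrm{opt}}}&\leqslant&1/\sqrt{2}+4(n+2)\sqrt{\mathcal{M}},\label{eq:upper}
\end{eqnarray}
where $c_{n,k}$ depends only on $n$ and $k$. For $\omega_{m}\geqslant\kappa$, the best $n$-photon probability therefore tends to one as $\mathcal{M}\rightarrow\infty$ and is limited to one half as $\mathcal{M}\rightarrow0$.

We begin with three operations that the drives provide. Let $\mathcal{G}$ be either the generator of Eq.~(\ref{eq:ME}) or its no-emission part, obtained by deleting $\kappa a\rho a^{\dagger}$. Both evolutions contract the trace norm. Hence any trial solution $\rho^{\prime}$ satisfies
\begin{equation}
\|\rho-\rho^{\prime}\|_{1}(t)\leqslant\|\rho-\rho^{\prime}\|_{1}(0)+\int_{0}^{t}\|\dot{\rho}^{\prime}-\mathcal{G}\rho^{\prime}\|_{1}\,dt^{\prime}.
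\label{eq:Duhamel}
\end{equation}
It suffices to treat states with finite moments of all orders, since they are dense. For such states, $\|X\rho Y^{\dagger}\|_{1}^{2}\leqslant\langle X^{\dagger}X\rangle\langle Y^{\dagger}Y\rangle$ is finite for any polynomials $X$ and $Y$ in the mode operators.

The first operation is a displacement, rotation, or squeezing of the cavity. It is generated by $E^{\prime}$, $\Delta$, or $G^{\prime}$ of order $1/\delta$ acting for a time $\delta$. We take the corresponding Gaussian unitary evolution as the trial solution. Its moments are bounded uniformly in $\delta$, so Eq.~(\ref{eq:Duhamel}) gives an error $O(\delta)$.

The second operation is a spring kick, a pulsed geometric phase of the kind introduced in Ref.~\cite{Khosla}. Let $\zeta(t)$ run through a fixed smooth closed curve in a time $\delta$, with $\zeta=\dot{\zeta}=0$ at both ends, and set $i\sqrt{2}g\alpha=\dot{\zeta}$. The terms of Eq.~(\ref{eq:Hd}) containing $\alpha$ generate
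\begin{equation}
e^{q(\zeta a^{\dagger}-\zeta^{*}a)}e^{i\chi q^{2}},\qquad\chi=\mathrm{Im}\int\zeta^{*}d\zeta.
\label{eq:kick}
\end{equation}
When the curve closes, only $e^{i\chi q^{2}}$ remains, and $\chi$ can have either sign and any size. The error is again $O(\delta)$.

The third operation uses the OPA to amplify the radiation pressure, following the idea of Refs.~\cite{Lu15,Arenz,Tiwari}. We apply a squeezer $S$ with $S^{\dagger}aS=a\cosh r+a^{\dagger}\sinh r$, hold the optical Hamiltonian at $\nu S\hat{n}S^{\dagger}$ for a multiple of $2\pi/\nu$, and apply $S^{\dagger}$. In the interaction picture, $a$ becomes $ae^{-i\nu t}\cosh r+a^{\dagger}e^{i\nu t}\sinh r$, so that $\mathcal{G}=\bar{\mathcal{G}}+e^{2i\nu t}\mathcal{G}_{+}+e^{-2i\nu t}\mathcal{G}_{-}$. In the average $\bar{\mathcal{G}}$, the photon number in the force and in the no-emission damping is replaced by
\begin{equation}
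N_{\hat{n}}=s\hat{n}+(s-1)/2,\qquad s=\cosh2r.
\label{eq:N}
\end{equation}
The full optical dissipator becomes $\kappa\cosh^{2}r\,\mathcal{L}[a]+\kappa\sinh^{2}r\,\mathcal{L}[a^{\dagger}]$. The moment equations for polynomials in $\hat{n}$, $b$, and $b^{\dagger}$ close at each degree, so the averaged solution $\bar{\rho}$ keeps finite moments, and so does its no-emission part. The trial solution $\bar{\rho}+(e^{2i\nu t}\mathcal{G}_{+}-e^{-2i\nu t}\mathcal{G}_{-})\bar{\rho}/(2i\nu)$ leaves a residual $O(1/\nu)$ in Eq.~(\ref{eq:Duhamel}), which bounds the averaging error.

Each operation is thus a limit of finite drives on every input state. By contractivity, the same holds for any finite sequence of them. We may therefore work with the limiting operations when bounding $P_{n}^{\mathrm{opt}}$ from below.

Next, we construct the gate. It is known that a closed mechanical orbit leaves a temperature-independent geometric phase~\cite{Mancini,Bose,Sorensen}, and that parametric driving can enlarge this phase~\cite{Ge}. We need the exact effect of damping and noise on such an orbit. The cavity undergoes the third operation for a total time $\tau$, with piecewise constant $s\geqslant1$, interrupted by spring kicks. For photon numbers $m$ and $m^{\prime}$, put $d=m-m^{\prime}$ and $Z(u,v)=\mathrm{Tr}[\langle m|\rho|m^{\prime}\rangle e^{i(uq+vp)}]$. Between kicks the no-emission evolution reads
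\begin{eqnarray}
\partial_{t}Z&=&\left(\sqrt{2}gsd-\omega_{m}v-\tfrac{1}{2}\gamma_{m}u\right)\partial_{u}Z\nonumber\\
&&+\left(\omega_{m}u-\tfrac{1}{2}\gamma_{m}v\right)\partial_{v}Z-\tfrac{1}{4}\Gamma(u^{2}+v^{2})Z\nonumber\\
&&+\tfrac{1}{2}(N_{m}+N_{m^{\prime}})\left(i\sqrt{2}gv-\kappa\right)Z.\label{eq:Z}
\end{eqnarray}
The characteristic starting at the origin is $(u,v)=(-wd,yd)$, where
\begin{eqnarray}
\dot{y}&=&\omega_{m}w+\gamma_{m}y/2,\nonumber\\
\dot{w}&=&-\omega_{m}y+\gamma_{m}w/2+\sqrt{2}gs.\label{eq:orbit}
\end{eqnarray}
A kick maps $w\rightarrow w+2\chi y$. The orbit $(y,w)$ is the same for all $m$ and $m^{\prime}$. If it returns to the origin at time $\tau$, then $Z(0,0)$, which is a matrix element of the reduced cavity state, is simply multiplied by
\begin{equation}
\exp\left[i\Phi(m^{2}-m^{\prime2})+i\varphi d-\frac{\sigma^{2}d^{2}+\Lambda_{m}+\Lambda_{m^{\prime}}}{2}\right].
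\label{eq:gate}
\end{equation}
Here $\varphi$ is a known phase, $\Lambda_{m}=\kappa\int N_{m}dt\leqslant A(m+1/2)$, and
\begin{eqnarray}
\Phi&=&\frac{g}{\sqrt{2}}\int_{0}^{\tau}sy\,dt,\qquad A=\kappa\int_{0}^{\tau}s\,dt,\nonumber\\
\sigma^{2}&=&\frac{\Gamma}{2}\int_{0}^{\tau}(y^{2}+w^{2})\,dt=\frac{\Gamma}{2\omega_{m}^{2}}\int_{0}^{\tau}(\Omega^{2}y^{2}+\dot{y}^{2})\,dt,\quad\label{eq:errors}
\end{eqnarray}
with $\Omega^{2}=\omega_{m}^{2}+\gamma_{m}^{2}/4\leqslant5\omega_{m}^{2}/4$. Equation~(\ref{eq:gate}) holds for every joint input state, however hot or entangled with the cavity the oscillator is. For $\Phi=\pi/2$, followed by a suitable rotation, it describes the gate
\begin{equation}
F=e^{i\pi\hat{n}(\hat{n}-1)/2},\qquad F^{2}=1,
\label{eq:F}
\end{equation}
with an optical loss measured by $A$ and a dephasing $\sigma^{2}$.

We choose a constant $s$ and let $y$ follow the parabola $4Yt(\tau-t)/\tau^{2}$. To realize it, divide $[0,\tau]$ into short equal intervals. On the first and last intervals, take the solutions of Eq.~(\ref{eq:orbit}) that start and end at the origin. Both have $y>0$ at their inner endpoint. At all other division points, set $y$ equal to the parabola, and join neighboring values by the unique solution of Eq.~(\ref{eq:orbit}). Since $y\neq0$ at each inner division point, a kick supplies the required jump of $w$. As the division is refined, $\ddot{y}$ stays bounded within the intervals, so $y$ and $\dot{y}$ converge to those of the parabola in mean square. In the limit, $\Phi=\sqrt{2}gAY/(3\kappa)$ and
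\begin{equation}
\sigma^{2}=\frac{\Phi^{2}}{\mathcal{M}A^{2}}\left(\frac{6\Omega^{2}x}{5\omega_{m}^{2}}+\frac{12}{x}\right),\qquad x=\omega_{m}\tau.
\label{eq:parabola}
\end{equation}
We take $A=3\epsilon$ and $x=\min\{3,\omega_{m}A/\kappa\}$, which ensures $s=A/(\kappa\tau)\geqslant1$. The bracket in Eq.~(\ref{eq:parabola}) is at most $25.5/x$, so both cases give $\sigma^{2}<2.34\epsilon$ at $\Phi=\pi/2$. For a fixed division, $\Phi$ is an affine function of $Y$ and can be tuned to $\pi/2$ exactly. A finite number of kicks therefore realizes $F$ with
\begin{equation}
A=3\epsilon,\qquad\sigma^{2}\leqslant2.4\epsilon.
\label{eq:achieved}
\end{equation}

This choice is nearly optimal among closed orbits. For any of them, let $Y=\max|y|$. Then $|\Phi|\leqslant gAY/(\sqrt{2}\kappa)$, $\int(\omega_{m}^{2}y^{2}+\dot{y}^{2})dt\geqslant2\omega_{m}Y^{2}$, and $\int\dot{y}^{2}dt\geqslant4Y^{2}/\tau\geqslant4\kappa Y^{2}/A$. It follows that
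\begin{equation}
A^{2}\sigma^{2}\geqslant\frac{2\Phi^{2}}{\mathcal{M}},\qquad A^{3}\sigma^{2}\geqslant\frac{4\Phi^{2}\kappa}{\omega_{m}\mathcal{M}}.
\label{eq:tradeoff}
\end{equation}
At $\Phi=\pi/2$, the arithmetic-geometric mean inequality gives $A+\sigma^{2}>3\epsilon$, compared with at most $5.4\epsilon$ in Eq.~(\ref{eq:achieved}). The role of the OPA can be read off in the same way. For $s=1$, the Cauchy-Schwarz inequality gives $A\sigma^{2}\geqslant\Phi^{2}/\mathcal{C}$, where $\mathcal{C}=g^{2}/(\kappa\Gamma)$ is the single-photon cooperativity. Without the OPA these gates thus need $\mathcal{C}\gg1$. With it, and for $\omega_{m}\geqslant\kappa$, they need only $\mathcal{M}=\mathcal{C}\omega_{m}/\kappa\gg1$, which is compatible with $\mathcal{C}\ll1$.

We now turn to the blockade itself, which we obtain by alternating gates with displacements, in the spirit of the kicked Kerr cavity~\cite{Leonski}. Let $K=a^{\dagger}-a$ and $\Pi_{\pm}=[1\pm(-1)^{\hat{n}}]/2$. Since $Fa^{\dagger}F=a^{\dagger}(-1)^{\hat{n}}$,
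\begin{equation}
h_{\pm}=\tfrac{1}{2}(K\pm FKF)=a^{\dagger}\Pi_{\pm}-\Pi_{\pm}a.
\label{eq:h}
\end{equation}
The operator $h_{+}$ couples $|m\rangle$ to $|m+1\rangle$ only for even $m$, and $h_{-}$ only for odd $m$. In particular, $h_{+}$ drives $|0\rangle\leftrightarrow|1\rangle$ and has no matrix element between $|1\rangle$ and $|2\rangle$. As in Ref.~\cite{Lingenfelter}, the blockade comes from a vanishing matrix element. With the sign chosen according to the parity of $m$,
\begin{equation}
e^{\theta_{m}h_{\pm}}|m\rangle=|m+1\rangle,\qquad\theta_{m}=\frac{\pi}{2\sqrt{m+1}}.
\label{eq:flop}
\end{equation}

To include the gate errors, note that the dephasing in Eq.~(\ref{eq:gate}) is an average over rotations $e^{i\xi\hat{n}}$, with an independent centered Gaussian angle $\xi$ of variance $\sigma^{2}$ for each gate. The mean squared modulus of an amplitude is at least the squared modulus of its mean. Hence the probability of emitting nothing and ending in a state $|f\rangle$ is at least $|\langle f|U|0\rangle|^{2}$, where $U$ is the pulse sequence with each $F$ replaced by $FW$. Here $W=\exp[-(\Lambda_{\hat{n}}+\sigma^{2}\hat{n}^{2})/2]$ is a contraction, and
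\begin{equation}
\|(1-W)\psi\|\leqslant\tfrac{1}{2}\left\|\left[A(\hat{n}+\tfrac{1}{2})+\sigma^{2}\hat{n}^{2}\right]\psi\right\|.
\label{eq:W}
\end{equation}
The total amplitude error is at most the sum of these terms, evaluated on the ideal states entering the gates.

By Suzuki's theorem~\cite{Suzuki}, for each $k$ there is a finite product of exponentials of real multiples of $\theta K$ and $\theta FKF$ that agrees with $e^{\theta h_{\pm}}$, as a formal power series, through order $\theta^{k}$. Every factor is a displacement or a displacement between two gates. The gates commute with $\hat{n}$, and a bounded displacement increases each norm $\|(\hat{n}+1)^{j}\psi\|$ by a bounded factor. On the invariant subspace spanned by $|m\rangle$ and $|m+1\rangle$, the Taylor remainder is therefore $O(\theta^{k+1})$, and the errors (\ref{eq:W}) within one product add up to $O(\epsilon)$. The constants depend only on $m$ and $k$. We split the rotation (\ref{eq:flop}) into $J$ such products. The exact rotation stays in the subspace and the actual steps are contractions, so the errors add. For $\epsilon\leqslant1$ and $J=\lceil\epsilon^{-1/(k+1)}\rceil$, their sum is
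\begin{equation}
O(J^{-k}+J\epsilon)=O(\epsilon^{k/(k+1)}).
\label{eq:total}
\end{equation}
For $m=0$ this prepares $|1\rangle$, with no photon emitted on the way except with probability $O(\epsilon^{k/(k+1)})$. We then switch off the drives. The radiation pressure conserves $\hat{n}$, so the stored photon leaves at the rate $\kappa$ whatever the oscillator does. Letting $T\rightarrow\infty$ proves Eq.~(\ref{eq:lower}) for $n=1$. For $\epsilon>1$ that bound is trivial.

The correlation function is small as well. In the limiting sequence, a displacement $\theta$ multiplies $\langle(\hat{n}+1)^{j}\rangle$ by at most $e^{c_{j}|\theta|}$, and a gate, emissions included, multiplies it by at most $e^{c_{j}A}$. The sums of $|\theta|$ and of $A$ over the sequence are bounded independently of $\epsilon$, and so are all these moments. H\"older's inequality gives $\langle\hat{n}(\hat{n}-1)\rangle\leqslant\langle\hat{n}^{2j}\rangle^{1/j}\,\mathrm{Prob}(\hat{n}\geqslant2)^{1-1/j}$. Choosing $j$ and $k$ large, we find for any $\eta>0$ that $g^{(2)}(0)=O(\epsilon^{1-\eta})$ and $\langle\hat{n}\rangle\rightarrow1$ at the end of the preparation. Free decay leaves $g^{(2)}(0)$ unchanged.

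Two gates already give a bright output. With $D=e^{K/2}$, the coherent-state identity $F|\mu\rangle=[(1-i)|i\mu\rangle+(1+i)|{-i\mu}\rangle]/2$ yields
\begin{equation}
\langle1|DFDFD|0\rangle=e^{-1/8}\left(e^{-1/2}+\tfrac{1}{2}\cos\tfrac{1}{2}\right)>0.92.
\label{eq:two}
\end{equation}
The first gate acts on a coherent state of mean photon number $1/4$. The second acts on a sum of two coherent states of mean photon number $1/2$, with coefficients of modulus $1/\sqrt{2}$. Inserting their Poisson moments in Eq.~(\ref{eq:W}) bounds the amplitude error by $1.40A+1.69\sigma^{2}$, so $\sqrt{P_{1}^{\mathrm{opt}}}\geqslant0.92-8.3\epsilon$. The device of Ref.~\cite{Wang} has $g=5\kappa$, $\omega_{m}=100\kappa$, and $\omega_{m}/\Gamma=10^{6}$. There $s=1$ suffices, $\epsilon<4.5\times10^{-3}$, and $P_{1}>0.77$ is reached. For $g=10^{-2}\kappa$, $\omega_{m}=10^{3}\kappa$, and $\omega_{m}/\Gamma=10^{10}$, we have $s=10$ and $\epsilon=10^{-2}$, which gives $P_{1}>0.69$. These values are evaluations of the bound. High purity requires the longer sequences above.

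Moreover, the same gate yields 2PB and all higher orders. Applying Eq.~(\ref{eq:flop}) for $m=0,\ldots,n-1$ prepares $|n\rangle$ and adds $n$ errors of the form (\ref{eq:total}), which completes the proof of Eq.~(\ref{eq:lower}). The 2PB criterion used in Ref.~\cite{Wang}, $g^{(2)}(0)\geqslant1$ and $g^{(3)}(0)<1$, can also be met at finite brightness. We stop the first rotation at an angle $0<\theta<\pi/4$. Since $h_{-}|0\rangle=0$, the second rotation then produces $\cos\theta|0\rangle+\sin\theta|2\rangle$. The same estimates give $g^{(2)}(0)\rightarrow1/(2\sin^{2}\theta)>1$ and $g^{(3)}(0)=O(\epsilon^{1-\eta})$, with a two-photon occupancy as close to $1/2$ as desired.

It remains to prove Eq.~(\ref{eq:upper}) for arbitrary drives. The idea is that the mechanical bath effectively monitors the oscillator and limits its coherent spread. We may start from a mechanical coherent state, since a thermal state is a mixture of these. We unravel the bath operators $L_{1}=\sqrt{\gamma_{m}(n_{\mathrm{th}}+1)}\,b$ and $L_{2}=\sqrt{\gamma_{m}n_{\mathrm{th}}}\,b^{\dagger}$ by heterodyne detection and the optical loss by photon counting~\cite{Wiseman}. Between emissions,
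\begin{equation}
d\psi=-\Big(iH+\frac{\kappa}{2}\hat{n}+\frac{1}{2}\sum_{j}L_{j}^{\dagger}L_{j}\Big)\psi\,dt+\sum_{j}L_{j}\psi\,d\xi_{j},
\label{eq:SSE}
\end{equation}
where $\xi_{j}$ are independent complex Wiener processes with $|d\xi_{j}|^{2}=dt$. At each emission time the vector is multiplied by $\sqrt{\kappa}\,a$. For $0<z<1$ we introduce the norm
\begin{equation}
\|\psi\|_{z}^{2}=\mathbb{E}\sum_{N}z^{N}\!\int\!\|\psi_{t_{1}\cdots t_{N}}\|^{2}\,d^{N}t=\sum_{N}z^{N}P_{N},
\label{eq:norm}
\end{equation}
where the integral runs over ordered emission times and $\mathbb{E}$ averages over $\xi_{1}$ and $\xi_{2}$.

We compare $\psi$ with a reference $\phi$ that has the same initial state and the same noise. In its Hamiltonian, the cubic term $-\sqrt{2}g\hat{n}q$ is replaced by $-\sqrt{2}g\hat{n}\bar{q}(t)$. The number $\bar{q}(t)$ is the mean of $q$ in the normalized state proportional to $\varrho=\sum_{N}z^{N}\int|\phi_{t_{1}\cdots t_{N}}\rangle\langle\phi_{t_{1}\cdots t_{N}}|\,d^{N}t$. It depends on the past of $\xi_{j}$ but not on the emission times. For each noise record the reference dynamics is quadratic, so $\varrho$ is Gaussian. Its covariances obey a Riccati equation and its means a linear equation. In both, $\bar{q}$ enters only as an optical rotation and cannot cause a divergence.

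Put $\tilde{q}=q-\bar{q}$, $V=\langle\tilde{q}^{2}\rangle$, and $R=\mathrm{Re}\langle\tilde{q}p\rangle$ in this state. All drive and coupling terms commute with $q$. Thus
\begin{eqnarray}
\dot{V}&=&2\omega_{m}R-\gamma_{m}V+\Gamma/2-2\sum_{j}|\langle\tilde{q}L_{j}\rangle|^{2}\nonumber\\
&&-2(1-z)\kappa|\langle\tilde{q}a\rangle|^{2},\label{eq:V}
\end{eqnarray}
where the sum comes from the heterodyne conditioning and the last term from the weight $z^{N}$. We have $\sqrt{2}\langle\tilde{q}b\rangle=V-1/2+iR$ and $\sqrt{2}\langle\tilde{q}b^{\dagger}\rangle=V+1/2-iR$, so
\begin{equation}
\dot{V}\leqslant2\omega_{m}R+\Gamma\left(\tfrac{1}{4}-V^{2}-R^{2}\right)\leqslant\Gamma(V_{*}^{2}-V^{2}),
\label{eq:Riccati}
\end{equation}
with $V_{*}^{2}=\omega_{m}^{2}/\Gamma^{2}+1/4$. Since $V(0)=1/2$, we obtain $V\leqslant V_{*}\leqslant\sqrt{5}\,\omega_{m}/(2\Gamma)$ at all times, whatever the drives. Wick's theorem and the Cauchy-Schwarz inequality then give
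\begin{equation}
\langle a^{\dagger}\tilde{q}^{2}a\rangle=V\langle\hat{n}\rangle+2|\langle\tilde{q}a\rangle|^{2}\leqslant3V_{*}\langle\hat{n}\rangle.
\label{eq:Wick}
\end{equation}

The difference $\psi_{-}=\psi-\phi$ obeys Eq.~(\ref{eq:SSE}) with the extra source $i\sqrt{2}g\hat{n}\tilde{q}\phi\,dt$. In its norm the mechanical terms cancel on average. The optical damping removes $\kappa\|a\psi_{-}\|_{z}^{2}$ per unit time, and the emissions return a fraction $z$ of it. Completing the square and using Eq.~(\ref{eq:Wick}), we find
\begin{eqnarray}
\frac{d}{dt}\|\psi_{-}\|_{z}^{2}&\leqslant&-(1-z)\kappa\|a\psi_{-}\|_{z}^{2}+2\sqrt{2}g\|a\psi_{-}\|_{z}\|a\tilde{q}\phi\|_{z}\nonumber\\
&\leqslant&\frac{6g^{2}V_{*}}{(1-z)\kappa}\|a\phi\|_{z}^{2}.\label{eq:diff}
\end{eqnarray}
The same balance for $\phi$ gives $(1-z)\kappa\int\|a\phi\|_{z}^{2}dt\leqslant1$. Hence $\|\psi_{-}\|_{z}^{2}\leqslant7\mathcal{M}/(1-z)^{2}$, independently of the duration and of the drive strength. If $P_{n}^{\prime}$ is the $n$-photon probability of the reference, the triangle inequality gives
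\begin{equation}
\sqrt{P_{n}}\leqslant\sqrt{P_{n}^{\prime}}+\frac{\sqrt{7\mathcal{M}}}{z^{n/2}(1-z)}.
\label{eq:triangle}
\end{equation}
For $z=n/(n+2)$, the last term is below $\sqrt{7}\,e\,(n+2)\sqrt{\mathcal{M}}/2<4(n+2)\sqrt{\mathcal{M}}$.

Finally, $P_{n}^{\prime}\leqslant1/2$. For each noise record the reference emits Gaussian light, with some photon-number distribution $p_{N}$. For finitely many modes with covariance eigenvalues $v_{j}>0$, the function $\sum_{N}p_{N}\lambda^{N}$ equals $\prod_{j}[(1+\lambda)/2+(1-\lambda)v_{j}]^{-1/2}$ times an exponential. It has no zeros for $|\lambda|<1$, and Hurwitz's theorem extends this property to infinitely many modes. If $p_{n}>1/2$, the term $p_{n}\lambda^{n}$ would dominate all the others together on a circle of radius close to one. Rouch\'e's theorem would then give $n$ zeros inside that circle, a contradiction. Thus $p_{n}\leqslant1/2$ for every record, and averaging over the records completes the proof of Eq.~(\ref{eq:upper}).

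The scope of these results is as follows. The construction uses pulses instead of the constant drives of Ref.~\cite{Wang}. Their amplitudes are finite at any given accuracy but large, and we have not optimized them or included the limits of the single-mode model. We control the number of emitted photons and not their spectral shape. The scaling with $\epsilon$ is shown to be optimal only for closed-orbit gates, and the constants in the two bounds leave a wide range of $\mathcal{M}$ undecided. The upper bound counts every photon from the start, so it does not cover schemes that discard the noise emitted during a preparation stage. The threshold also depends on the form of the bath in Eq.~(\ref{eq:ME}). If the mechanical dissipators are replaced by a pure random force, $\Gamma\mathcal{L}[q]$, then $\sigma^{2}=\Gamma\int y^{2}dt=12\Phi^{2}/(5\mathcal{C}sA)$ for the parabola. In that model a sufficiently large OPA gain makes the gate error arbitrarily small for any device.

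In summary, spring kicks and OPA gain turn a standard OMS into a Kerr gate that does not depend on the mechanical state. This gate gives 1PB, 2PB, and higher-order blockade with an occupancy approaching one, even when both $g/\kappa$ and the single-photon cooperativity are small. Conversely, the mechanical bath limits the coherent variance of the oscillator to about $\omega_{m}/\Gamma$ under any drive. When the corresponding spread of the cavity frequency is well below the linewidth, the photon statistics stay close to those of a mixture of Gaussian states. In the resolved-sideband regime, the single parameter $\mathcal{M}=g^{2}\omega_{m}/(\kappa^{2}\Gamma)$ therefore separates the devices that can serve as near-deterministic $n$-photon sources from those that cannot.

\end{document}
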